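\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{scheme}{Sampling scheme}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\en}[1]{\langle #1\rangle}

\title[Sparsification of two-local Hamiltonians]{A sparsification dichotomy for two-local qubit Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Basu, Brakensiek, Kothari, and Putterman states that the quantum cut Hamiltonian of any weighted graph on $n$ vertices is approximated within a factor $1\pm\eps$, on every state, by $\widetilde O(n/\eps^2)$ of its terms after reweighting.
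We determine all two-qubit interactions with this property.
The only exceptions are $P\otimes M$ and $M\otimes P$, with $P$ a rank-one projection and $M$ not a scalar, and these require $\Omega(n^2)$ terms.
The upper bound also holds when every edge carries a different interaction, provided that the partial traces are well conditioned and the norms are polynomially related.
For a generic interaction in local dimension $q$, the size drops from quadratic to nearly linear exactly when the rank exceeds $(3q-5)/2$.
The proof rests on an octopus inequality for general interactions, obtained by showing that a star has no ground state in the exterior square of two of its arms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An obstruction and an exceptional example}

Place a copy of $\C^q$ at each of $n$ sites. A \emph{two-local Hamiltonian} is a sum
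\[
H=\sum_{e\in E}h_e,
\]
where $E$ is a set of \emph{arcs} $e=(i,j)$ with $i\neq j$, and each \emph{term} $h_e$ is a nonzero positive semidefinite operator on $\C^q\otimes\C^q$ acting on the sites $i$ and $j$.
For $0<\eps<1$, an \emph{$\eps$-sparsifier} of $H$ is an operator $H'=\sum_e s_eh_e$ with $s_e\geq0$ and
\[
(1-\eps)H\preceq H'\preceq(1+\eps)H.
\]
Its \emph{size} is the number of nonzero $s_e$.
A fixed term $h$ and a directed graph $G$ with weights $c_{ij}>0$ determine the Hamiltonian $H_G=\sum_{(i,j)}c_{ij}h_{ij}$.
We ask how the smallest possible size depends on $h$.

There is an elementary reason why sparsification may be impossible.
Call a subspace $a\otimes B$ or $B\otimes a$, with $a\neq0$ and $\dim B=2$, a \emph{line}.
A line $a\otimes B\subseteq\ker h$ is \emph{visible} if, for some unit vector $a'$, the energy $\langle a'\otimes b,h(a'\otimes b)\rangle$ is not constant over unit vectors $b\in B$.
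Visibility of $B\otimes a$ is defined symmetrically.

\begin{proposition}
\label{prop:lower}
Suppose that $\ker h$ contains a visible line. There is $\eps_0(h)>0$ with the following property. If $G$ consists of all arcs from a set $L$ to a disjoint set $R$, with unit weights and $|L|=|R|=m$, then every $\eps_0$-sparsifier of $H_G$ has size at least $m^2/2$.
\end{proposition}

\begin{proof}
By symmetry, take the line to be $a\otimes B$ with $\|a\|=1$.
Choose unit vectors $a'$ and $b,b'\in B$ such that the energies $x$ of $a'\otimes b$ and $y$ of $a'\otimes b'$ satisfy $x>y$. Put $\eps_0=(x-y)/(4x)$.

Fix $i\in L$, and let $N$ be the set of heads of the retained arcs leaving $i$.
Consider two product states. Both have $a'$ at $i$, have $a$ on $L\setminus\{i\}$, and have $b$ on $N$. On $R\setminus N$ the first has $b$ and the second has $b'$.
Only arcs leaving $i$ carry energy, so the sparsifier gives the two states the same energy.
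Their energies under $H_G$ are $mx$ and $mx-(m-|N|)(x-y)$.
Hence $(m-|N|)(x-y)\leq2\eps_0mx$, that is, $|N|\geq m/2$. Sum over $i$.
\end{proof}

\begin{example}
\label{ex:exception}
Let $q=2$ and $h=|1\rangle\langle1|\otimes M$. The kernel contains the line $|0\rangle\otimes\C^2$, which is visible unless $M$ is a scalar.
For $M=|1\rangle\langle1|$ this is the term that Aharonov and Zhou \cite{AZ} showed cannot be sparsified.
For $M=\operatorname{diag}(1,2)$, the kernel of $H_G$ depends only on the set of tails of $G$.
So $n$ terms suffice to preserve the ground space, although $\Omega(n^2)$ are needed to preserve the energies.
\end{example}

Are there further two-qubit interactions that resist sparsification? We prove that there are none.

\subsection{Known sparsification results}

Cut and spectral sparsifiers of graphs were developed in \cite{BK,ST,BSS}.
Filtser and Krauthgamer \cite{FK} classified the Boolean predicates in two variables that admit sparsifiers, and Butti and \v Zivn\'y \cite{BZ} extended the classification to finite domains.
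These predicates correspond to diagonal terms with entries $0$ and $1$.

For general Hamiltonians the matrix Chernoff bound loses the logarithm of the dimension, which is of order $n$. In the two-local case it can therefore fail to improve on the trivial size $n^2$.
Basu, Brakensiek, and Putterman \cite{BBP} began a systematic study of which Hamiltonians can nevertheless be sparsified. They treated terms built from Pauli operators and terms of high rank, and left open the \emph{quantum cut} term $1-\tau$, where $\tau$ swaps two qubits.

That case was settled by Basu, Brakensiek, Kothari, and Putterman \cite{BBKP}, whose paper is the closest to ours.
They decompose the state space into irreducible $\mathfrak S_n$-modules, building on Kothari \cite{Kothari}, and bound the energy on each module by an inequality of Alon and Kozma \cite{AK}.
Both steps use the fact that $1-\tau_{ij}$ lies in the group algebra of $\mathfrak S_n$.
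A general term does not preserve these modules. To our knowledge, no nearly linear bound was known even for the projection onto a partially entangled vector.

\subsection{The octopus inequality revisited}

The octopus inequality of Caputo, Liggett, and Richthammer \cite{CLR} says that the swap energy of a star dominates the swap energy of a complete graph on its arms.
Belotserkovskiy and Chen \cite{BC} determined the second eigenspace of the interchange process by studying the kernel of the difference of these operators.
Their idea is to restrict to a subgroup, to isolate the summand on which a kernel vector would matter, and to examine that summand directly. One of their two summands lies in an exterior square, and the other has no kernel vector once the star has three arms.

We consider the star of an arbitrary term $h$.
Restrict to the subgroup that exchanges two arms. The star dominates the swap energy of these arms exactly when it has no kernel on their exterior square.
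If $\ker h$ contains no line, this holds with two arms for qubits, and with sufficiently many arms in every dimension (Section~\ref{sec:rigidity}).
This step resembles the kernel analysis of \cite{BC}, but uses none of its theorems.

From \cite{BBKP} we keep the reduction to expanders and the treatment of weights.
Two further ingredients replace the decomposition into irreducible modules.
Random changes of basis, transported along paths, align the terms with each other.
A bound on the partition function then takes the place of the dimension in the matrix concentration argument.

\section{Setup and main results}

Throughout, $n\geq3$, and $C$ and $c$ denote positive constants that depend only on $q$ and may change from line to line.

\subsection{Notation}

For a $q\times q$ matrix $X$, we write $X_i$ for its action on site $i$.
The operator $\tau_{ij}$ swaps two sites, and $\tau_{ii}=1$.
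When a vector $\psi$ is understood, $\en{A}=\langle\psi,A\psi\rangle$.
For distinct sites, the identity $\tau_{ik}=\tau_{ij}\tau_{jk}\tau_{ij}$ gives
\begin{equation}
\label{eq:triangle}
\|(1-\tau_{ik})\psi\|\leq2\|(1-\tau_{ij})\psi\|+\|(1-\tau_{jk})\psi\|.
\end{equation}

A term is \emph{rigid} if its kernel contains no line.
For $q=2$ this means that both partial traces of the term are nonsingular.

A Hamiltonian is \emph{bipartite} if its sites split as $L\sqcup R$ with all arcs going from $L$ to $R$.
Classify each arc $(i,j)$ by the first binary digit at which $i$ and $j$ differ, and by the value of that digit in $i$.
This writes any two-local Hamiltonian as a sum of at most $2\lceil\log_2n\rceil$ bipartite ones.
A sum of $\eps$-sparsifiers is an $\eps$-sparsifier of the sum, so the summands can be treated separately.

\subsection{Three imported results}

The first is a consequence of Lieb's concavity theorem.

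\begin{proposition}[see {\cite[Corollary 3.3 and Lemma 4.3]{Tropp}}]
\label{prop:tropp}
Let $A$ and $B_e$ be Hermitian matrices, and let $\xi_e$ be independent uniform signs. Then
\[
\E\tr\exp\Big(A+\sum_e\xi_eB_e\Big)\leq\tr\exp\Big(A+\frac12\sum_eB_e^2\Big).
\]
\end{proposition}

The \emph{volume} of a vertex set is the sum of its degrees. The \emph{gap} of a graph is $1$ minus the second largest eigenvalue of its simple random walk.

\begin{proposition}[Cheeger inequality; see {\cite[Chapter 13]{LP}}]
\label{prop:cheeger}
If every vertex set $S$ of at most half the total volume has at least $\phi\operatorname{vol}(S)$ boundary edges, then the gap is at least $\phi^2/2$.
\end{proposition}

A density matrix $\rho$ on a finite-dimensional space $X\otimes Y$ is \emph{$m$-extendible} if some density matrix on $X\otimes Y^{\otimes m}$ has marginal $\rho$ on $X$ together with each copy of $Y$.

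\begin{proposition}[see \cite{FLV,DPS}]
\label{prop:definetti}
A density matrix that is $m$-extendible for every $m$ is a convex combination of pure product states on $X\otimes Y$.
\end{proposition}

\subsection{Main results}

Our first theorem allows a different interaction on every arc.

\begin{theorem}[Arbitrary two-qubit terms]
\label{thm:qubits}
Let $H=\sum_eh_e$ be a two-local Hamiltonian on $n$ qubits, and let $\kappa\geq1$.
Suppose that both partial traces of each $h_e$ have smallest eigenvalue at least $\|h_e\|/\kappa$.
Put $W=\max_e\|h_e\|/\min_e\|h_e\|$.
Then $H$ has an $\eps$-sparsifier of size at most
\[
(\kappa\log n)^{O(1)}\,(1+\log W)\,\frac{n}{\eps^2},
\]
where the implied constant is absolute.
\end{theorem}

For a fixed interaction, both the local dimension and the weights may be arbitrary.

\begin{theorem}[A fixed rigid term]
\label{thm:rigid}
Let $h$ be a rigid term on $\C^q\otimes\C^q$. For every weighted directed graph $G$ on $n$ vertices, $H_G$ has an $\eps$-sparsifier of size at most $C_h\,\eps^{-2}n(\log n)^{O(1)}$. The exponent is absolute, and $C_h$ depends only on $h$.
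\end{theorem}

Say that $h$ is \emph{nearly linear} if it satisfies the conclusion of Theorem~\ref{thm:rigid}, and \emph{quadratic} if it satisfies the conclusion of Proposition~\ref{prop:lower}. We draw two consequences.

\begin{corollary}[Dichotomy for qubits]
\label{cor:dichotomy}
A two-qubit term is quadratic if it equals $P\otimes M$ or $M\otimes P$, where $P$ is a rank-one projection and $M$ is not a multiple of the identity. Every other two-qubit term is nearly linear.
\end{corollary}

\begin{proof}
Rigid terms are covered by Theorem~\ref{thm:rigid}.
If $h$ is not rigid then, up to exchanging the factors, $a\otimes\C^2\subseteq\ker h$ for some $a\neq0$.
Hence $h=P\otimes M$, where $P$ projects onto $a^\perp$.
If $M$ is not a scalar, the line is visible and Proposition~\ref{prop:lower} applies.
If $M$ is a scalar, then $h_{ij}$ depends only on $i$. Merging arcs with a common tail then reproduces $H_G$ exactly with at most $n$ terms.
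\end{proof}

\begin{corollary}[Threshold for generic terms]
\label{cor:generic}
Let $q\geq2$ and $1\leq r\leq q^2$. For Lebesgue almost every linear map $\Phi:\C^q\otimes\C^q\to\C^r$, the term $\Phi^*\Phi$ is nearly linear if $2r>3q-5$ and quadratic if $2r\leq3q-5$.
\end{corollary}

\begin{proof}
The lines $a\otimes B$ form a complex manifold of dimension $(q-1)+2(q-2)=3q-5$.
The pairs $(\Phi,\ell)$, with $\ell$ such a line and $\Phi(\ell)=0$, form a vector bundle $I$ over it with fibers of dimension $rq^2-2r$.
Let $\pi(\Phi,\ell)=\Phi$.
If $2r>3q-5$, then $\dim I<rq^2$ and $\pi(I)$ is null. The same holds for lines $B\otimes a$, so almost every $\Phi^*\Phi$ is rigid.

Now let $2r\leq3q-5$. We claim that $\pi$ is onto, that is, for every $\Phi$ some $a\neq0$ makes the $r\times q$ matrix $\Phi(a\otimes\cdot)$ have rank at most $q-2$.
This is clear if $r\leq q-2$.
Otherwise such matrices form a variety of codimension $2(r-q+2)\leq q-1$ that contains $0$. Its preimage under a linear map from $\C^q$ has dimension at least $1$, which proves the claim.

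Let $I_0\subseteq I$ be the closed set of pairs in which the line is not visible.
Over a fixed line $a\otimes B$, choose a unit vector $a'\perp a$ and an orthonormal basis $b,b'$ of $B$.
The nonzero real polynomial $\|\Phi(a'\otimes b)\|^2-\|\Phi(a'\otimes b')\|^2$ vanishes on the fiber of $I_0$. So $I_0$ is null by Fubini's theorem.
By Sard's theorem, almost every $\Phi$ is a regular value of $\pi$.
The regular points are covered by countably many product charts in which $\pi$ is a coordinate projection.
Fubini's theorem in these charts shows that the regular values whose entire preimage lies in $I_0$ form a null set.
Thus almost every $\Phi^*\Phi$ has a visible line in its kernel.
\end{proof}

\begin{example}
For $\alpha,\beta>0$, the projection onto $\alpha|01\rangle-\beta|10\rangle$ is rigid. It is the symmetrized local generator of the asymmetric exclusion process.
Any term whose kernel lies in the symmetric square is rigid, because a symmetric product vector has parallel factors. This covers the Heisenberg ferromagnet of every spin.
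Any term with no nonzero product vector in its kernel is rigid as well.
\end{example}

\begin{remark}[Scope]
The proofs give the factors $\kappa^{14}\log^{50}n$ in Theorem~\ref{thm:qubits} and $\log^{27}n$ in Theorem~\ref{thm:rigid}.
We have not optimized them, and we claim no improvement on \cite{BBKP} for the quantum cut term itself.
The theorems assert existence, and we do not discuss running times.
For $q\geq3$ we leave undecided the nongeneric terms whose kernels contain lines, none of them visible.
\end{remark}

\section{The sampling scheme}
\label{sec:scheme}

The following definition records the form of the octopus inequality that we need.
Let $t\geq2$ be an integer, $\beta\geq1$, and $\delta\geq0$.
A bipartite Hamiltonian with all $\|h_e\|\leq1$ is \emph{$(t,\beta,\delta)$-coherent} if one can attach to each ordered pair $e,e'$ of distinct arcs with a common endpoint a $q\times q$ matrix $w(e,e')$, with $\|w(e,e')-1\|\leq\delta$, so that the following holds.
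Whenever $e_1,\ldots,e_t$ are distinct arcs at one vertex, with other endpoints $i_1,\ldots,i_t$,
\begin{equation}
\label{eq:octopus}
\|(1-\tau_{i_1i_2})\,w(e_1,e_2)_{i_1}\psi\|^2\leq\beta\sum_{k=1}^t\en{h_{e_k}}\qquad\text{for all }\psi.
\end{equation}
Coherence passes to subsets of the arcs.

A \emph{piece} is a $(t,\beta,\delta)$-coherent Hamiltonian on at most $n$ sites whose underlying graph has minimum degree at least $D\geq t$ and gap at least $\gamma:=1/(128\log_2^2n)$.
Here $\delta=c/\log^3n$, with $c$ fixed in Section~\ref{sec:frames}.
A piece is regarded as an operator on its own sites only.

\begin{scheme}
Let $H$ be a piece, and put $\eta=Ct\beta D^{-1}\log^{20}n$. There is a set $F$, containing all but at most $q^2D$ of the arcs, such that
\begin{align}
h_e&\preceq\eta H\qquad(e\in F),\label{eq:leverage}\\
\tr e^{-\eta H}&\leq2(n+1)^{2q}.\label{eq:partition}
\end{align}
Consequently, there are signs $\xi_e$, at least half of them negative, with
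\begin{equation}
\label{eq:signs}
\pm\sum_{e\in F}\xi_eh_e\preceq C\sqrt{\eta\log n}\,H.
\end{equation}
\end{scheme}

Each of the three inequalities has its own task.
\begin{itemize}[wide]
\item \textbf{Low energies.} Inequality \eqref{eq:leverage} says that no term in $F$ carries a large share of the energy of any state, however small that energy is.
\item \textbf{Counting.} Inequality \eqref{eq:partition} says that few states have low energy.
\item \textbf{Halving.} By \eqref{eq:signs}, multiplying each $h_e$ with $e\in F$ by $1+\xi_e$ removes at least half of these terms at a small relative cost.
\end{itemize}
We first deduce \eqref{eq:signs} from the other two inequalities, and then prove those.

\subsection{Choosing the signs}

\begin{lemma}
\label{lem:signs}
Let $H=\sum_eh_e$ with $0\preceq h_e\preceq1$. Suppose that $h_e\preceq\eta H$ for $e\in F$, and that $\tr e^{-\eta H}\leq e^\Lambda$ with $\Lambda\geq0$. Then independent uniform signs satisfy, with positive probability,
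\[
\pm\sum_{e\in F}\xi_eh_e\preceq3\sqrt{\eta(\Lambda+3)}\,H.
\]
\end{lemma}

\begin{proof}
Every $h_e$ vanishes on $\ker H$, so we may restrict to the orthogonal complement and assume $H\succ0$.
Put $\lambda=\Lambda+3$, and define the following functions of $H$:
\[
N=\min(H,\lambda/\eta)^{-1/2},\qquad V=NHN=\max(1,\eta H/\lambda).
\]
Let $Z_e=Nh_eN$. Since $N^2\preceq H^{-1}+\eta/\lambda$, every $e\in F$ satisfies
\[
\|Z_e\|=\|h_e^{1/2}N^2h_e^{1/2}\|\leq2\eta.
\]
Also $\sum_{e\in F}Z_e\preceq V$, and hence $\sum_{e\in F}Z_e^2\preceq2\eta V$.
By Proposition~\ref{prop:tropp}, for every $\theta>0$,
\[
\E\tr\exp\Big(\theta\sum_{e\in F}\xi_eZ_e-\theta^2\eta V-\eta H\Big)\leq\tr e^{-\eta H}\leq e^\Lambda.
\]
By Markov's inequality, with probability at least $1-e^{-3}$,
\[
\theta\sum_{e\in F}\xi_eZ_e\preceq\theta^2\eta V+\eta H+\lambda\preceq(\theta^2\eta+2\lambda)V.
\]
Take $\theta=\sqrt{2\lambda/\eta}$ and multiply by $N^{-1}$ on the left and on the right. This gives the upper bound with constant $2\sqrt2$.
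The same argument applies to $-\xi$, and $2e^{-3}<1$.
\end{proof}

The conclusion is unchanged when $\xi$ is replaced by $-\xi$. So \eqref{eq:leverage} and \eqref{eq:partition} imply \eqref{eq:signs}.

\subsection{Random frames}
\label{sec:frames}

Fix $\delta_0=\delta_0(q)\leq1/10$, small enough for Lemma~\ref{lem:block} below.
A \emph{frame} on a set of sites is a choice of matrices $g_i$ with $\|g_i-1\|\leq\delta_0$, where $g_i$ acts on site $i$. Put
\[
d_g(i,j)=\|(1-\tau_{ij})g_ig_j\psi\|\quad(i\neq j),\qquad d_g(i,i)=0.
\]
For distinct $i,j,k$, apply \eqref{eq:triangle} to $g_ig_jg_k\psi$. In each of the three norms, remove the factor on the site that is not swapped. Since $2(1+\delta_0)/(1-\delta_0)<3$, we obtain
\begin{equation}
\label{eq:quasi}
d_g(i,k)\leq3\big(d_g(i,j)+d_g(j,k)\big).
\end{equation}

\begin{lemma}
\label{lem:frames}
On a piece there are random vertices $o\in L$ and $p\in R$, and a random frame $g$ with $g_o=g_p=1$, whose joint law does not depend on $\psi$ and has the following property.
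Put $r_i=d_g(i,o)$ for $i\in L$, and $r_j=d_g(j,p)$ for $j\in R$. Then
\[
\mathcal R:=\sum_v\deg(v)\,r_v^2\qquad\text{satisfies}\qquad\E\,\mathcal R\leq K\en H,\quad K=Ct\beta\log^{18}n.
\]
\end{lemma}

\begin{proof}
We treat $L$. The side $R$ is treated in the same way, independently.

Let $Q$ be the chain on $L$ that takes two steps of the simple random walk.
It is reversible for the measure $\pi$ proportional to the degree, and $\min\pi\geq n^{-2}$.
Its nontrivial eigenvalues lie in $[0,(1-\gamma)^2]$, so $|Q^T(i,i')/\pi(i')-1|\leq n^2e^{-2\gamma T}$.
Thus $Q^T(i,i')\geq\pi(i')/2$ for an integer $T$ of order $\log^3n$.
We fix the constant in $\delta$ so that $\delta\leq\delta_0/(2T)$.

A step $x\to j\to y$ of $Q$ with $x\neq y$ uses two arcs $e,e'$. Give it the matrix $w=w(e,e')$ and the cost $\|(1-\tau_{xy})w_x\psi\|^2$. Steps with $x=y$ have cost zero.
Average \eqref{eq:octopus} over all $t$-tuples of distinct arcs at $j$. The result is
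\begin{equation}
\label{eq:staravg}
\frac1{\deg(j)}\sum_{x,y\sim j}\operatorname{cost}(x\to j\to y)\leq t\beta\sum_{e\ni j}\en{h_e}.
\end{equation}

Choose $o$ with law $\pi$. For each $i\in L$, run $T$ steps of $Q$ from $i$, conditioned to end at $o$.
After averaging over $o$, the law of this walk is at most twice that of the unconditioned walk from $i$.
By stationarity and \eqref{eq:staravg},
\begin{equation}
\label{eq:totalcost}
\E\sum_{i\in L}\deg(i)\cdot(\text{total cost of the walk from }i)\leq2Tt\beta\en H.
\end{equation}

Erase the loops of the walk from $i$. This leaves a simple path $i=x_0,\ldots,x_m=o$ with $m\leq T$, whose steps are steps of the walk. Let $w_0,\ldots,w_{m-1}$ be their matrices.
Define $f_{x_m}=1$ and $f_{x_k}=f_{x_{k+1}}w_k$. Since $(1+\delta)^T-1\leq\delta_0$, this is a frame on the path. Set $g_i=f_{x_0}$.

The operator $f_{x_{k+1}}\otimes f_{x_{k+1}}$ commutes with the swap. Hence $d_f(x_k,x_{k+1})^2$ is at most four times the cost of the corresponding step.
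Repeated bisection of the path, using \eqref{eq:quasi}, gives
\[
r_i=d_f(x_0,x_m)\leq3T^2\sum_kd_f(x_k,x_{k+1}).
\]
So $r_i^2$ is at most $36T^5$ times the total cost of the walk from $i$. Combine this with \eqref{eq:totalcost}.
\end{proof}

\subsection{Proof of \eqref{eq:leverage}}

The frame lets us move every term to the same pair of sites, where only $q^2$ dimensions are available.

Fix $o,p,g$. For an arc $e=(i,j)$, consider the $q^2\times q^2$ matrix $\Phi=h_e^{1/2}(g_i^{-1}\otimes g_j^{-1})$, which has norm at most $2$. Let $\hat h_e$ be $\Phi^*\Phi$ acting on the sites $o,p$.
Put $\Psi=g_ig_j\psi$. Then
\[
\|\Phi_{ij}\Psi\|^2=\en{h_e},\qquad\|\Phi_{op}\Psi\|=\|\Phi_{ij}\tau_{io}\tau_{jp}\Psi\|,\qquad\|(1-\tau_{io}\tau_{jp})\Psi\|\leq2(r_i+r_j).
\]
Moreover $\Phi_{op}\Psi=g_ig_j\Phi_{op}\psi$. This remains true when $i=o$ or $j=p$, because $g_o=g_p=1$. Therefore
\begin{equation}
\label{eq:transport}
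\en{h_e}\leq C\big(\en{\hat h_e}+r_i^2+r_j^2\big),\qquad\en{\hat h_e}\leq C\big(\en{h_e}+r_i^2+r_j^2\big).
\end{equation}

Regard $\hat H=\sum_e\hat h_e$ as a $q^2\times q^2$ matrix, and set $\ell_e=\tr(\hat h_e\hat H^+)$, where $\hat H^+$ is the pseudoinverse.
Then $\hat h_e\preceq\ell_e\hat H$ and $\sum_e\ell_e\leq q^2$.
Let $F$ be the set of arcs with $\E\,\ell_e\leq1/D$. It omits at most $q^2D$ arcs.

For $e\in F$, the event $\ell_e\leq2/D$ has probability at least $1/2$.
Summing the second inequality in \eqref{eq:transport} gives $\en{\hat H}\leq C(\en H+\mathcal R)$. Also $r_i^2+r_j^2\leq\mathcal R/D$.
On this event, the first inequality in \eqref{eq:transport} therefore gives
\[
\en{h_e}\leq\frac CD\big(\en H+\mathcal R\big).
\]
Taking expectations on the event and using Lemma~\ref{lem:frames}, we find $h_e\preceq(CK/D)H$. This implies \eqref{eq:leverage}.

\subsection{Proof of \eqref{eq:partition}}

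Given a frame $g$ and a set $B$ of sites, let $P_B$ be the orthogonal projection onto the vectors $\psi$ for which $(\prod_{i\in B}g_i)\psi$ is symmetric in the sites of $B$.
As an operator on these sites, it has rank $\dim\operatorname{Sym}^{|B|}\C^q\leq(n+1)^q$.
The next proof is the finite-size argument of Knabe \cite{Knabe}, in the three-site form used by Caputo \cite{Caputo}.

\begin{lemma}
\label{lem:block}
If $\delta_0$ is small enough, then
\[
\en{1-P_B}\leq\frac4{|B|}\sum_{\{i,j\}\subseteq B}d_g(i,j)^2.
\]
\end{lemma}

\begin{proof}
Put $\Pi_{ij}=1-P_{\{i,j\}}$. The nonzero singular values of $(1-\tau_{ij})g_ig_j$ are at least $2(1-\delta_0)^2\geq1$, so $\en{\Pi_{ij}}\leq d_g(i,j)^2$.
By continuity, we may choose $\delta_0$ so that $\|\Pi_{ij}-(1-\tau_{ij})/2\|\leq1/12$.

For $S\subseteq B$ let $A_S=\sum_{\{i,j\}\subseteq S}\Pi_{ij}$. Its kernel is the range of $P_S$.
Suppose $|S|=3$. For the trivial frame, the eigenvalues of $A_S$ lie in $\{0,3/2,3\}$.
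For a general frame each eigenvalue moves by at most $1/4$, while the dimension of the kernel stays the same. Hence $A_S^2\succeq\frac54A_S$.

Write $b=|B|\geq2$ and $A=A_B$. Projections on disjoint pairs commute, so their products are positive semidefinite. Summing over triples,
\[
A^2\succeq A+\sum_{|S|=3}(A_S^2-A_S)\succeq\Big(1+\frac{b-2}4\Big)A.
\]
Thus $1-P_B\preceq4A/b$.
\end{proof}

Bisect each of $L$ and $R$ repeatedly, as evenly as possible, down to singletons. This gives two binary trees of \emph{blocks}.
With the frame of Lemma~\ref{lem:frames}, put
\[
\mathcal N=\sum_{\text{blocks }B}(1-P_B).
\]
By \eqref{eq:quasi}, $d_g(i,j)\leq3(r_i+r_j)$ for sites on the same side. Lemma~\ref{lem:block} then gives $\en{1-P_B}\leq72\sum_{i\in B}r_i^2$.
Each site lies in $O(\log n)$ blocks, so
\begin{equation}
\label{eq:defects}
\E\,\mathcal N\preceq\frac{CK\log n}D\,H.
\end{equation}

Any two blocks are nested or disjoint, so the projections $P_B$ commute.
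On a nonzero joint eigenspace, call $B$ \emph{defective} if $P_B=0$. Singletons are never defective, and the parent of a defective block is defective.
If there are $k$ defective blocks, the maximal blocks that are not defective partition the sites into $k+2$ parts. The eigenspace therefore has dimension at most $(n+1)^{q(k+2)}$.
There are at most $n^k$ choices of the defective blocks. With $a=(q+2)\log(n+1)$,
\[
\tr e^{-a\mathcal N}\leq\sum_{k\geq0}n^k(n+1)^{q(k+2)}e^{-ak}\leq2(n+1)^{2q}.
\]
By \eqref{eq:defects} and the choice of $\eta$, we have $a\,\E\,\mathcal N\preceq\eta H$.
The function $X\mapsto\tr e^X$ is increasing and convex, so
\[
\tr e^{-\eta H}\leq\tr e^{-a\E\mathcal N}\leq\E\tr e^{-a\mathcal N}\leq2(n+1)^{2q}.
\]
This proves \eqref{eq:partition} and completes the scheme.

\section{Proof of the main theorems}

There are three stages: coherent Hamiltonians, qubit terms that vary from arc to arc, and a fixed term with arbitrary weights.
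The last two stages rely on the octopus inequalities of Section~\ref{sec:rigidity}.

\subsection{Coherent Hamiltonians}

We use the standard expander decomposition (compare \cite{ST}), with a condition on the minimum degree.

\begin{lemma}
\label{lem:decomposition}
Let $D\geq2$. The edges of a simple graph on $n$ vertices can be partitioned into a set of at most $CDn\log n$ leftover edges and at most $CD^{-1}n\log n$ subgraphs, each with minimum degree at least $D$ and gap at least $\gamma$.
\end{lemma}

\begin{proof}
Put $\phi=1/(8\log_2n)$, and start with $m$ edges. Perform the following operations for as long as possible, computing degrees in the current graph.
\begin{itemize}
\item If a vertex has positive degree less than $D$, remove its edges and declare them leftover.
\item If a component contains a set $S$ of at most half its volume with fewer than $\phi\operatorname{vol}(S)$ boundary edges, remove these edges and postpone them.
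\end{itemize}
The first operation removes at most $Dn$ edges in total.
In the second, charge $\phi$ to each half-edge in $S$. The volume of its component at least halves, so each half-edge is charged at most $2\log_2n$ times. Hence at most $4\phi m\log_2n=m/2$ edges are postponed.

At most $n/D$ nontrivial components remain. They have minimum degree at least $D$, and gap at least $\phi^2/2=\gamma$ by Proposition~\ref{prop:cheeger}.
Repeat with the postponed edges. There are $O(\log n)$ repetitions.
\end{proof}

\begin{proposition}
\label{prop:coherent}
A $(t,\beta,c/\log^3n)$-coherent Hamiltonian on $n$ sites has an $\eps$-sparsifier of size at most $Ct\beta\eps^{-2}n\log^{25}n$.
\end{proposition}

\begin{proof}
Let $k=\lceil2\log_2n\rceil+1$ and $D=\lceil Ct\beta\eps^{-2}\log^{23}n\rceil$. Choose $C$ so that the relative error in \eqref{eq:signs} is at most $\eps/(2k)$.

Initially all arcs are active. In one round, apply Lemma~\ref{lem:decomposition} to the active arcs, and apply the sampling scheme to each resulting piece.
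Retire the leftover arcs and the arcs outside the sets $F$, keeping their current weights.
Multiply the weight of each remaining arc by $1+\xi_e$.

A round retires at most $CDn\log n$ arcs, at least halves the number of active arcs, and changes the Hamiltonian by a relative error of at most $\eps/(2k)$.
All surviving active arcs have been doubled, so they again form a coherent Hamiltonian after a common rescaling.
No active arc remains after $k$ rounds. The accumulated relative error is at most $\eps$, and the size is at most $CDn\log^2n$.
\end{proof}

\subsection{Terms that vary from arc to arc}

\begin{proof}[Proof of Theorem~\ref{thm:qubits}]
Split the terms into $O(\log n)$ bipartite classes. Split each class into $O(1+\log W)$ classes on which, after rescaling, $1/2<\|h_e\|\leq1$.
Lemma~\ref{lem:entangled} attaches to each term a complex $2\times2$ matrix $u_e$ of norm at most $1$.

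Let $\delta=c/\log^3n$. The unit ball of these matrices has real dimension $8$, so it can be partitioned into $C(\kappa/\delta)^8$ cells of diameter at most $\delta/(100\kappa)$.
Split the terms once more, according to the cell that contains $u_e$.
By Proposition~\ref{prop:twoarms}, each final class is $(2,C\kappa^6,\delta)$-coherent.
Applying Proposition~\ref{prop:coherent} to every class gives total size at most
\[
C\kappa^{14}(1+\log W)\,\eps^{-2}n\log^{50}n.\qedhere
\]
\end{proof}

\subsection{Arbitrary weights}

The dependence on the weights is removed by contracting heavy components, as in \cite{BBKP}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Normalize $\|h\|=1$, and take $t$ and $\beta$ from Proposition~\ref{prop:manyarms}.
At the cost of a factor $O(\log n)$, assume that $G$ is bipartite.
We may also assume that $\eps\geq1/n$ and that $n$ is large in terms of $h$, since otherwise we keep every arc.

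If all weights lie in $(1/2,1]$, then $H_G$ is $(t,2\beta,0)$-coherent.
By Proposition~\ref{prop:coherent} and a dyadic splitting, a bipartite graph on $n'\leq n$ vertices whose weights have ratio at most $n^9$ has a sparsifier of size
\begin{equation}
\label{eq:polyweights}
C_h\,\eps^{-2}n'\log^{26}n.
\end{equation}

For general weights, set aside the $t$ heaviest arcs at each vertex, or all its arcs if it has fewer. These at most $tn$ arcs are kept unchanged.
Put $W=n^7$. For $s\in\mathbb Z$, let $E_s$ consist of the other arcs with weight in $(W^{-s-1},W^{-s}]$.
An \emph{$s$-cluster} is a connected component, possibly a single vertex, of $\bigcup_{s'\leq s-2}E_{s'}$. Its arcs have weight greater than $W^{1-s}$.

Suppose that two arcs of an $s$-cluster meet at a vertex. Complete them to $t$ arcs at that vertex with arcs that were set aside there, which are at least as heavy.
By Proposition~\ref{prop:manyarms}, their other endpoints $i,i'$ satisfy $\|(1-\tau_{ii'})\psi\|^2\leq\beta W^{s-1}\en{H_G}$.
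The transposition of any two vertices on the same side of an $s$-cluster is a product of at most $n$ such transpositions.
Consequently, if $i,i'\in L$ lie in a common $s$-cluster, and so do $j,j'\in R$, then
\begin{equation}
\label{eq:move}
\big|\en{h_{ij}}^{1/2}-\en{h_{i'j'}}^{1/2}\big|\leq2n\big(\beta W^{s-1}\en{H_G}\big)^{1/2}.
\end{equation}

For every $s$, perform four operations on $E_s$.
\begin{enumerate}[label=(\roman*)]
\item Delete the arcs whose endpoints lie in the same $s$-cluster.
\item Choose a representative on each nonempty side of each $s$-cluster. Move the endpoints of the remaining arcs to their representatives, and add the weights of arcs that now coincide.
\item Sparsify the resulting graph, whose weights have ratio at most $n^2W$, by \eqref{eq:polyweights}.
\item Move each retained arc back to one of the arcs of $E_s$ from which it arose.
\end{enumerate}

We check that the result is an $O(\eps)$-sparsifier.
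For an arc deleted in (i), compare it by \eqref{eq:move} with an arc of its cluster. The latter has weight greater than $W^{1-s}$, so the deleted arc contributes at most $C\beta n^2W^{-1}\en{H_G}$ to the energy.
The total weight moved in (ii) is at most $|E_s|W^{-s}$. The total weight moved in (iv) is at most twice this, as one sees by taking traces in (iii).
There are at most $n^2$ arcs in all. By \eqref{eq:move} and Minkowski's inequality, each of (i), (ii), and (iv), performed for all $s$ together, changes the square root of the energy by at most
\[
Cn^2(\beta/W)^{1/2}\en{H_G}^{1/2}\leq\eps\en{H_G}^{1/2}.
\]
Operation (iii) has relative error at most $\eps$.

It remains to count arcs. Let $N_s$ be the number of components of $\bigcup_{s'\leq s}E_{s'}$.
Every $s$-cluster that meets an arc surviving (i) is joined to another cluster by that arc. There are thus at most $2(N_{s-2}-N_s)$ such clusters.
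The graph in (iii) therefore has at most $4(N_{s-2}-N_s)$ nonisolated vertices, and these numbers sum to at most $8n$.
By \eqref{eq:polyweights}, the total size is at most $C_h\eps^{-2}n\log^{26}n$. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{Octopus rigidity}
\label{sec:rigidity}

We now prove the two forms of \eqref{eq:octopus} used above.

\subsection{Qubits: two arms suffice}

The exterior square of $\C^2$ is spanned by $\sigma=|01\rangle-|10\rangle$, and $1-\tau=\sigma\sigma^*$.
We first show that a well-conditioned term dominates this operator after a change of basis on one site.

\begin{lemma}
\label{lem:entangled}
Let $h$ be a two-qubit term with $1/2<\|h\|\leq1$, whose partial traces are both at least $\|h\|/\kappa$. There is a $2\times2$ matrix $u$ with $\|u\|\leq1$ and $\|u^{-1}\|\leq100\kappa$ such that
\[
(u\otimes1)^*(1-\tau)^2(u\otimes1)\preceq h.
\]
\end{lemma}

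\begin{proof}
Identify vectors in $\C^2\otimes\C^2$ with $2\times2$ matrices.
Put $k=h/\|h\|$ and $\mathcal E=\{k^{1/2}z:\|z\|\leq1\}$, and let $\Delta=\max_{y\in\mathcal E}|\det y|\leq1/2$. We claim that $\Delta\geq1/(25\kappa)$.

Let $x\in\mathcal E$ be a unit eigenvector of $k$ with eigenvalue $1$.
After unitary changes of basis on the two sites, $x=\operatorname{diag}(s_0,s_1)$ with $s_0\geq s_1\geq0$. Then $s_0\geq1/\sqrt2$ and $s_1\leq\sqrt2\Delta$.
For $y\in\mathcal E$, the parallelogram law gives
\[
|s_0y_{11}+s_1y_{00}|=\tfrac12|\det(x+y)-\det(x-y)|\leq2\Delta.
\]
Hence $|y_{11}|\leq5\Delta$, and then $|y_{01}y_{10}|\leq6\Delta$.

The entries $y_{01}$ and $y_{10}$ are linear forms in $z$. On the unit ball, the supremum of the modulus of a product of two linear forms is at least half the product of their norms. To see this, evaluate at the normalized sum of their maximizers, with phases aligned.
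One of the two forms therefore has squared norm at most $12\Delta$.
The squared norm of the form $y_{ab}$ is the diagonal entry of $k$ at $|ab\rangle$.
So one partial trace of $k$ has a diagonal entry at most $12\Delta+25\Delta^2\leq25\Delta$. This proves the claim.

Every $y\in\mathcal E$ satisfies $yy^*\preceq k$, where $y$ is again read as a vector.
Thus there is a vector $\varphi$ with $\varphi\varphi^*\preceq h$, $\|\varphi\|\leq1$, and $|\det\varphi|\geq1/(50\kappa)$.
Define $u$ by $\sigma^*(u\otimes1)=\varphi^*/\sqrt2$. Up to signs and order, its entries are those of $\bar\varphi/\sqrt2$.
Hence $\|u\|\leq1$ and $\|u^{-1}\|=\|u\|/|\det u|\leq100\kappa$. Finally, $(1-\tau)^2=2\sigma\sigma^*$.
\end{proof}

The next step eliminates the center of a star with two arms. It is a quantitative form of Bravyi's rule for composing constraints in quantum $2$-SAT \cite{Bravyi}.

\begin{proposition}
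\label{prop:twoarms}
Suppose that the terms of a bipartite Hamiltonian satisfy the hypotheses of Lemma~\ref{lem:entangled}, and that their matrices satisfy $\|u_e-u_{e'}\|\leq\delta/(100\kappa)$ for all $e,e'$. Then the Hamiltonian is $(2,C\kappa^6,\delta)$-coherent.
\end{proposition}

\begin{proof}
Let $e,e'$ meet at $j$, with other endpoints $i,i'$.
If $j$ is their common head, put $v=u_e$ and $v'=u_{e'}$. Lemma~\ref{lem:entangled} gives $\|(1-\tau_{ij})v_i\psi\|\leq\en{h_e}^{1/2}$.
If $j$ is their common tail, put $v=u_e^{-1}$ and $v'=u_{e'}^{-1}$. In this case
\[
(1-\tau_{ij})v_i=v_iv_j(1-\tau_{ij})(u_e)_j,
\]
so $\|(1-\tau_{ij})v_i\psi\|\leq(100\kappa)^2\en{h_e}^{1/2}$. The same bounds hold for $e'$.

Set $w=(v')^{-1}v$. In both cases $\|w-1\|\leq\delta$.
With $\Psi=v_iv'_{i'}\psi$, we have
\[
(1-\tau_{ii'})w_i\psi=(v')^{-1}_i(v')^{-1}_{i'}(1-\tau_{ii'})\Psi.
\]
Now \eqref{eq:triangle} yields
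\[
\|(1-\tau_{ii'})w_i\psi\|\leq\|(v')^{-1}\|^2\Big(2\|v'\|\,\|(1-\tau_{ij})v_i\psi\|+\|v\|\,\|(1-\tau_{i'j})v'_{i'}\psi\|\Big).
\]
In both cases the right side is at most $C\kappa^3(\en{h_e}^{1/2}+\en{h_{e'}}^{1/2})$.
\end{proof}

\subsection{Higher dimensions: sufficiently many arms}

For $q\geq3$ the exterior square has dimension greater than $1$, and a vector in it can be entangled with the center of the star. The additional arms serve to exclude this.

\begin{proposition}[Rigidity of the exterior square]
\label{prop:manyarms}
A term $h$ is rigid if and only if there are $t\geq2$ and $\beta\geq1$ such that, on the sites $0,1,\ldots,t$,
\[
(1-\tau_{12})^2\preceq\beta\sum_{k=1}^th_{k0}\qquad\text{and}\qquad(1-\tau_{12})^2\preceq\beta\sum_{k=1}^th_{0k}.
\]
\end{proposition}

\begin{proof}
The operator $S_t=\sum_{k=1}^th_{k0}$ commutes with $\tau_{12}$.
The operator $(1-\tau_{12})^2$ is $0$ on the summand that is symmetric in the sites $1,2$, and $4$ on the antisymmetric summand.
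So the first inequality holds for some $\beta$ exactly when $\ker S_t$ contains no nonzero antisymmetric vector.

If $\ker h$ contains a line $B\otimes b$, with $x,x'$ a basis of $B$, we obtain such a vector for every $t$. Place $b$ at site $0$, place $x\otimes x'-x'\otimes x$ at sites $1,2$, and place $x$ everywhere else.
A line $a\otimes B$ rules out the second inequality in the same way.

Conversely, let $h$ be rigid, and suppose that for every $t\geq3$ the kernel of $S_t$ contains an antisymmetric unit vector.
Average its density matrix over the permutations of the sites $3,\ldots,t$, and let $\rho_t$ be the marginal on $0,1,2,3$.
Then $\rho_t$ is $(t-2)$-extendible with respect to site $3$.
The sets of $m$-extendible states are compact and decrease with $m$. A limit point $\rho$ of the $\rho_t$ is therefore $m$-extendible for every $m$.

By Proposition~\ref{prop:definetti}, $\rho$ is a mixture of pure states $\omega\otimes a$, with $\omega$ on the sites $0,1,2$ and $a$ on site $3$.
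The positive semidefinite operators $h_{30}$, $h_{10}$, and $1+\tau_{12}$ have expectation zero in $\rho$. Hence they annihilate each $\omega\otimes a$ that occurs in the mixture.

Take a Schmidt decomposition $\omega=\sum_sb_s\otimes\omega_s$ between site $0$ and the sites $1,2$.
The equation for $h_{30}$ gives $a\otimes b_s\in\ker h$ for every $s$. Since $\ker h$ contains no line, there is only one summand, say $\omega=b\otimes\omega'$.
The vector $\omega'$ is nonzero and antisymmetric, so its Schmidt decomposition $\sum_sx_s\otimes y_s$ has at least two summands.
The equation for $h_{10}$ gives $x_s\otimes b\in\ker h$ for every $s$. Thus $\ker h$ contains a line, which is a contradiction.

This proves the first inequality for some $t$ and $\beta$. The second follows by exchanging the tensor factors of $h$. Both persist when $t$ and $\beta$ are increased, so common values can be chosen.
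\end{proof}

\end{document}
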